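\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Well-posedness of constraint-preserving boundary conditions for
the second-order Maxwell equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gundlach and Mart\'\i n-Garc\'\i a conjectured that their
constraint-preserving boundary conditions for the Maxwell equations
remain well-posed between the Dirichlet and Neumann cases. We decide
this on every smooth bounded domain. The answer depends on the
parameter $c$ that fixes the transversal derivatives in the
characteristic variables. For $0\le c\le1$ we prove well-posedness
with an explicit local energy. For $c<0$ the conjecture is false, even
where the system is symmetric hyperbolic and has no growing half-space
modes: in a ball there are solutions with arbitrarily large growth
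rates.
\end{abstract}

\maketitle

\section{Introduction}

A numerical evolution of the Einstein equations usually has an
artificial outer boundary. The conditions imposed there should
preserve the constraints, let radiation out, and make the continuum
problem well-posed. The Maxwell equations for the vector potential
also have constraints and gauge freedom, and they are the standard
test for methods of constructing such conditions
\cite{KWB,Lindblom,SarbachTiglio}.

Gundlach and Mart\'\i n-Garc\'\i a \cite{GMG} defined symmetric
hyperbolicity for systems of first order in time and second order in
space (see \cite{GMG2,HR} for the later theory), and applied it to the
Maxwell system of \cite{KWB}. Following \cite{Calabrese}, they imposed
a maximally dissipative condition with reflection parameter $\kappa_3$
on the constraints, and another with parameter $\kappa_2$ on the
transversal modes. The second condition contains a parameter $c$,
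which symmetric hyperbolicity restricts to $|c|<1$. Their energy
argument closes only in the totally reflecting cases
$\kappa_2=\kappa_3=\pm1$. The values in between include the Sommerfeld
condition $\kappa_2=\kappa_3=0$. For these they found no growing
half-space modes in a test case with $c=0$, and conjectured that a
modified energy would give well-posedness.

Three later approaches come close to this question. Reula and Sarbach
\cite{RS} studied a first-order reduction. They computed the
half-space determinant for general $c$ and found growing modes for
$c>1$. For the gauge-invariant condition $c=1$ they proved
well-posedness in a norm that controls both the main and the
constraint variables. Their theorem requires an elliptic gauge
condition and is stated for convex boundaries. In the temporal gauge
they showed that the estimate with square-integrable boundary data
fails.

Alekseenko \cite{Alekseenko} treated $c=1$ for the vector wave
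equation on convex polyhedra. His estimate for these radiative
conditions controls the curl and divergence of the potential, but not
its full gradient. A third approach \cite{KW,KRSW} gives strong
estimates by passing to the Lorenz gauge and a different hierarchy of
boundary conditions. None of these results decides the conjecture, and
we know of no other that does.

Here we keep the equations, gauge and boundary conditions of
\cite{GMG}, and find exactly when they are well-posed in the main plus
constraint energy. For $|\kappa_2|<1$ this happens if and only if
$0\le c\le1$, whatever the domain, the value of $\kappa_3$ and the
speed of the constraint modes. The proof gives up covariance of the
energy: we add the Maxwell energy, with weight $c$, to the wave energy
of the tangential part of the potential, with weight $1-c$. This
choice adapts an idea of Ha-Duong and Joly \cite{HDJ} for absorbing
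conditions on the scalar wave equation in a half space. For $c<0$ the
obstruction is an infinite reflection coefficient at one angle of
incidence.

Sec.~\ref{sec:maxwell} sets up the problem and states the
classification. In Sec.~\ref{sec:energy} we construct the energy and
prove existence. In Sec.~\ref{sec:main} we remove the constraint
energy from the estimate, in a range that includes the test case of
\cite{GMG}. Sec.~\ref{sec:modes} shows that the conditions on $c$ are
necessary, and constructs the growing solutions in a ball.

\section{The Maxwell equations}
\label{sec:maxwell}

\subsection{Field equations}

Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth
boundary. In vacuum and in the temporal gauge, the system of
\cite{GMG} is
\begin{equation}
\partial_tA=-E,\qquad
\partial_tE=-\Delta A+a\nabla\Gamma+(1-a)\nabla\dv A,\qquad
\partial_t\Gamma=(b-1)\dv E,
\end{equation}
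with constraints $C_E\equiv\dv E$ and $C_\Gamma\equiv\Gamma-\dv A$. We
assume only $ab>0$, which is the condition for strong hyperbolicity.
With $v\equiv\sqrt{ab}$, $\chi\equiv aC_\Gamma$, $B\equiv\curl A$ and
$u\equiv(A,E,\chi)$, the system becomes
\begin{equation}
\label{L}
\partial_tu=Lu\equiv(-E,\ \curl B+\nabla\chi,\ v^2C_E).
\end{equation}
It implies $\partial_tB=-\curl E$, $\partial_t\dv A=-C_E$ and
$\partial_tC_E=\Delta\chi$.

\subsection{Constraint-preserving boundary conditions}

Let $n$ be the outward unit normal and $q_{ij}=\delta_{ij}-n_in_j$. A
subscript $\parallel$ denotes projection with $q$. On $\partial\Omega$
we define the tangential vectors
\begin{equation}
S_j\equiv q_j{}^kn^i\partial_iA_k,\qquad
P_j\equiv q_j{}^in^k\partial_iA_k,\qquad T\equiv S-cP,
\end{equation}
so that $B\times n=S-P$. We also write
$d_{qq}\equiv q^{ij}\partial_iA_j$. The characteristic variables of
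\cite{GMG} with non-zero speed are
\begin{equation}
U_{\pm\parallel}=T\mp E_\parallel,\qquad
U_\pm=\chi+(1-c)d_{qq}\pm vE_n,\qquad
C_\pm=\partial_n\chi\pm vC_E.
\end{equation}
The boundary conditions are
\begin{align}
C_+-\kappa_3C_-&=0, \label{bcC}\\
U_{+\parallel}-\kappa_2U_{-\parallel}&=f, \label{bcU}
\end{align}
with $|\kappa_2|,|\kappa_3|\le1$ and free data $f$. In \cite{GMG},
(\ref{bcC}) is rewritten as an evolution equation for the boundary
variable $X\equiv U_++\kappa_3U_-$, and the main system is shown to be
symmetric hyperbolic for $|c|<1$, $ab>2(1-c)/3$.

For $\kappa_2=1$, (\ref{bcU}) prescribes $E_\parallel$ and does not
involve $c$. Otherwise it reads
\begin{equation}
\label{bcT}
T=\alpha E_\parallel+g,\qquad
\alpha\equiv\frac{1+\kappa_2}{1-\kappa_2}\ge0,\qquad
g\equiv\frac{f}{1-\kappa_2}.
\end{equation}

\subsection{Well-posedness}

As in \cite{RS}, we control the main and the constraint variables
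together. Let $\cal H$ be the Hilbert space with norm
\begin{equation}
\|u\|^2=\int_\Omega|u|^2,\qquad
|u|^2\equiv|A|^2+|\nabla A|^2+|E|^2+\chi^2+|\nabla\chi|^2+C_E^2 .
\end{equation}
Fields that are smooth on $\bar\Omega$ are dense in $\cal H$. Let
$L_0$ be the restriction of $L$ to smooth fields obeying (\ref{bcC})
and (\ref{bcU}) with $f=0$. We call the problem {\it well-posed} if
some extension of $L_0$ generates a strongly continuous semigroup on
$\cal H$.

To include data, we consider the estimate
\begin{equation}
\label{est}
\|u(t)\|\le Ke^{\gamma t}\left[\|u(0)\|+\int_0^t\|G\|\,dt'
+\left(\int_0^t\|f\|_\partial^2\,dt'\right)^{1/2}\right]
\end{equation}
for smooth $u$ obeying $\partial_tu=Lu+G$, (\ref{bcC}) and
(\ref{bcU}). By Duhamel's formula, well-posedness implies (\ref{est})
for $f=0$. A solution with rough data means a limit in $\cal H$,
locally uniform in $t$, of classical solutions whose data converge.
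The constants $C$, $K$ and $\gamma$ depend only on $\Omega$ and the
parameters.

\medskip\noindent{\bf Theorem 1.} {\it Let $ab>0$, $c\in\mathbb R$ and
$|\kappa_2|,|\kappa_3|\le1$. On any smooth bounded domain, the problem
is well-posed if and only if one of the following holds:}
\begin{equation}
\label{cases}
{\rm(i)}\ \ \kappa_2=1;\qquad
{\rm(ii)}\ \ |\kappa_2|<1,\ \ 0\le c\le1;\qquad
{\rm(iii)}\ \ \kappa_2=-1,\ \ 0<c<1 .
\end{equation}
{\it The generator is then the closure of $L_0$, and the constraints
are preserved. In case (ii) there is a unique solution for all
$u(0)\in\cal H$ and $f\in L^2_tH^{1/2}(\partial\Omega)$, and
(\ref{est}) holds with $\|\cdot\|_\partial$ the
$H^{1/2}(\partial\Omega)$ norm. This norm can be replaced by that of
$L^2(\partial\Omega)$ if and only if $0<c<1$.}\medskip

The failure for $\kappa_2=-1$, $c\le0$ does not contradict the Neumann
result of \cite{GMG}, whose norm contains an additional boundary
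energy. In Secs.~\ref{sec:energy} and \ref{sec:main},
$\|\cdot\|_\partial$ is the $L^2$ norm if $0<c<1$, and the $H^{1/2}$
norm if $c=0$ or $1$.

\section{The modified energy}
\label{sec:energy}

\subsection{Conservation laws}

In this section $\partial_t$ stands for the substitution (\ref{L}), so
that each identity holds for any smooth field at one instant. We say
that a quadratic density $\epsilon$ has flux $F[\epsilon]$ if
$\partial_t\epsilon=\partial_iF^i+O(|u|^2)$ in $\Omega$ and
$n_iF^i=F[\epsilon]$ on $\partial\Omega$.

The first density contains the constraint energy:
\begin{equation}
\epsilon_0\equiv|A|^2+(\dv A)^2+\chi^2+|\nabla\chi|^2+v^2C_E^2,\qquad
F[\epsilon_0]=2v^2C_E\,\partial_n\chi=\frac v2(C_+^2-C_-^2).
\end{equation}
We assume (\ref{bcC}) throughout, so $F[\epsilon_0]\le0$. The last
three terms of $\epsilon_0$ obey a closed estimate by themselves, which
shows that the constraints are preserved.

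The second is the Maxwell energy. As $E\cdot\nabla\chi=O(|u|^2)$,
Poynting's theorem gives
\begin{equation}
\label{FM}
\epsilon_M\equiv|E|^2+|B|^2,\qquad
F[\epsilon_M]=-2E_\parallel\cdot(S-P).
\end{equation}

For the third, extend $n$ to a smooth vector field $N$ on $\bar\Omega$
with $|N|\le1$, and set
\begin{equation}
Q^{jk}\equiv\delta^{jk}-N^jN^k,\qquad
e\equiv Q^{jk}(E_jE_k+\partial_iA_j\,\partial^iA_k),\qquad
Z\equiv\dv A+\chi .
\end{equation}
Then $\partial_tE=-\Delta A+\nabla Z$, and
$\partial_tZ=(v^2-1)C_E=O(|u|)$. Hence
\begin{align}
\partial_te&=-2\partial^i(Q^{jk}E_j\partial_iA_k)
+2Q^{jk}E_j\partial_kZ+O(|u|^2),\\
2Q^{jk}E_j\partial_kZ&=2\partial_k(Q^{jk}E_jZ)
+\partial_t(2ZQ^{jk}\partial_kA_j)+O(|u|^2).
\end{align}
On the boundary $Q=q$, so the term $Q^{jk}E_jZ$ has no normal
component. We obtain
\begin{equation}
\label{FQ}
\epsilon_Q\equiv e-2ZQ^{jk}\partial_kA_j+13\epsilon_0,\qquad
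F[\epsilon_Q]=-2E_\parallel\cdot S+13F[\epsilon_0].
\end{equation}
The factor 13 ensures $\epsilon_Q\ge e/2+\epsilon_0$, because
$|Q^{jk}\partial_kA_j|\le\sqrt{3e}$ and $Z^2\le2\epsilon_0$.

At a given point choose axes with $N$ along the third, and let
$I=1,2$. Then $e\ge\sum_I(E_I^2+|\nabla A_I|^2)$. The remaining
derivatives are $\partial_IA_3$, which differ from $\partial_3A_I$ by
components of $B$, and $\partial_3A_3=\dv A-\partial^IA_I$. Therefore
\begin{equation}
\label{coercive}
C^{-1}|u|^2\le\epsilon_M+\epsilon_Q\le C|u|^2 .
\end{equation}

In each of the cases (\ref{cases}) we shall find a density $\epsilon$
equivalent to $|u|^2$ such that ${\cal E}\equiv\int_\Omega\epsilon$
obeys
\begin{equation}
\label{diss}
\frac{d\cal E}{dt}\le\gamma{\cal E}+K\|f\|_\partial^2 ,
\end{equation}
where $f=0$ in cases (i) and (iii). Gronwall's lemma then gives
(\ref{est}).

\subsection{The range $0<c<1$}

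Adding (\ref{FM}) and (\ref{FQ}) with weights $c$ and $1-c$ produces
exactly the combination $T=S-cP$:
\begin{equation}
\label{key}
\epsilon=c\,\epsilon_M+(1-c)\epsilon_Q,\qquad
F[\epsilon]=\frac12\left(|U_{+\parallel}|^2-|U_{-\parallel}|^2\right)
+\frac{13(1-c)v}{2}\left(C_+^2-C_-^2\right).
\end{equation}
This flux has no curvature terms, and it does not contain $U_\pm$. The
boundary conditions (\ref{bcC}) and (\ref{bcU}) are dissipative for it
as they stand, so the boundary system for $X$ never has to be solved.

By (\ref{coercive}), $\epsilon$ is equivalent to $|u|^2$ for $0<c<1$.
For $|\kappa_2|<1$ we have
\begin{equation}
\label{ET}
-2E_\parallel\cdot T\le-\alpha|E_\parallel|^2+\alpha^{-1}|g|^2 ,
\end{equation}
and (\ref{diss}) follows. In case (iii), $T=0$ and so
$F[\epsilon]\le0$. In case (i), $E_\parallel=0$, and we can take
$\epsilon=\epsilon_M+\epsilon_Q$ for any $c$.

\subsection{The values $c=0$ and $c=1$}

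At these values the energy (\ref{key}) degenerates. We repair it with
a momentum density, in the manner of the Rellich identity and of the
energies in \cite{KRSW}. Here $0<\alpha<\infty$.

Let $p_1\equiv N^kE^l\partial_lA_k$ and $p_2\equiv N\cdot(E\times B)$.
Up to $O(|u|^2)$,
\begin{align}
\partial_tp_1&=N^k(\curl B)^l\partial_lA_k-N^kE^l\partial_lE_k
=\partial_m\left(\varepsilon^{lmr}B_rN^k\partial_lA_k
-E^mN^kE_k\right),\\
\partial_t(E\times B)_k&=\partial^m\left[E_mE_k+B_mB_k
-\tfrac12\delta_{mk}(|E|^2+|B|^2)\right].
\end{align}
Using $B\times n=S-P$, we find
\begin{equation}
F[p_1]=-(S-P)\cdot P-E_n^2,\qquad
2F[p_2]=E_n^2+B_n^2-|E_\parallel|^2-|S-P|^2 .
\end{equation}
The term $E_n^2$ cancels in the combination
\begin{equation}
\label{Fp}
p\equiv p_1+2p_2=N^kE^l(2\partial_kA_l-\partial_lA_k),\qquad
F[p]=-S\cdot(S-P)+B_n^2-|E_\parallel|^2 .
\end{equation}
In the adapted axes,
$p=N_3[E^I(2\partial_3A_I-\partial_IA_3)+E_3\partial_3A_3]$. Every term
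contains a factor $E$, and every term contains a factor $E_I$ or
$\partial_3A_3$. Therefore
\begin{equation}
\label{psmall}
|p|\le C|u|\,\epsilon_M^{1/2},\qquad |p|\le C|u|\,\epsilon_Q^{1/2}.
\end{equation}

We now take
\begin{equation}
\epsilon=\mu\epsilon_Q+\epsilon_M-\frac2\alpha p\quad(c=0),\qquad
\epsilon=\mu\epsilon_M+\epsilon_Q-\frac2\alpha p\quad(c=1).
\end{equation}
By (\ref{coercive}) and (\ref{psmall}), both are equivalent to $|u|^2$
if the constant $\mu$ is large. For $c=0$ we have $S=T$, and for $c=1$
we have $S=T+P$. Insert this in (\ref{FM}), (\ref{FQ}) and (\ref{Fp}),
and drop the non-positive multiple of $F[\epsilon_0]$. The result is
\begin{equation}
F[\epsilon]\le-2(\mu+1)E_\parallel\cdot T
+\frac2\alpha\left[|T|^2+|E_\parallel|^2-B_n^2
+(2c-1)(T-\alpha E_\parallel)\cdot P\right].
\end{equation}
By (\ref{bcT}), $P$ appears only in the product $g\cdot P$. As $P$ is
a tangential derivative of the boundary value of $A$,
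\begin{equation}
\left|\int_{\partial\Omega}g\cdot P\right|
\le C\|g\|_{H^{1/2}(\partial\Omega)}\|A\|_{H^1(\Omega)} .
\end{equation}
For large $\mu$, (\ref{ET}) bounds the other terms by $C|g|^2$. This
proves (\ref{diss}).

\subsection{Existence}
\label{sec:existence}

In the scalar product defined by $\cal E$, (\ref{diss}) says that
$L_0-\gamma/2$ is dissipative. As a differential operator, $L_0$ is
closable. By the Lumer-Phillips theorem in Hilbert space
\cite[Sec.~1.4]{Pazy}, its closure is densely defined and generates a
semigroup if $s-L_0$ has dense range for one real $s>\gamma$. We show
that $(s-L_0)u=G$ can be solved for every smooth
$G=(G_A,G_E,G_\chi)$.

First solve the coercive Robin or Dirichlet problem
\begin{equation}
(s^2-v^2\Delta)\chi=sG_\chi+v^2\dv G_E,\qquad
(1-\kappa_3)v\,\partial_n\chi+(1+\kappa_3)(s\chi-G_\chi)=0
\ \ \hbox{on }\partial\Omega .
\end{equation}
Set $E=G_A-sA$ and $J=sG_A-G_E-\nabla\chi$. It remains to find a
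smooth $A$ with
\begin{equation}
\label{resA}
s^2A+\curl\curl A=J,\qquad
T+\alpha sA_\parallel=\alpha G_{A\parallel}\ \ \hbox{on }\partial\Omega,
\end{equation}
where in case (i) the boundary condition is
$sA_\parallel=G_{A\parallel}$. Indeed, the divergence of (\ref{resA})
gives $v^2C_E=s\chi-G_\chi$, so the third equation and (\ref{bcC})
also hold.

Suppose first that $0\le c<1$ or $\kappa_2=1$. We solve
$(s^2-\Delta)A=J-s^{-2}\nabla\dv J$, with the tangential condition
above and with $\dv A=s^{-2}\dv J$ on $\partial\Omega$. Then
$\dv A-s^{-2}\dv J$ solves a homogeneous Dirichlet problem for
$s^2-\Delta$. It therefore vanishes, and (\ref{resA}) follows.

A boundary problem that obeys the Lopatinskii-Shapiro condition is
Fredholm, its solutions are smooth when the data are smooth, and its
index is constant in continuous families of such problems
\cite[Sec.~20.1]{Hormander}. For $0\le\tau\le1$ consider the boundary
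operators
\begin{equation}
S-\tau cP+\tau\alpha sA_\parallel,\qquad
n^in^j\partial_iA_j+\tau d_{qq}.
\end{equation}
For a harmonic field $A=\hat A\,e^{|\omega|x^1+i\omega\cdot x_\parallel}$
in $x^1<0$, their principal parts vanish only if
$|\omega|\hat A_\parallel=i\tau c\,\omega\hat A_n$ and
$(1-\tau^2c)\hat A_n=0$, that is, only if $\hat A=0$. So the condition
holds for all $\tau$. At $\tau=1$ we have our problem, and at $\tau=0$
the invertible Neumann problem. Hence the index is zero. In case (i)
the same argument applies with the first operator replaced by
$A_\parallel$.

An element $A$ of the kernel is smooth and divergence-free. Then
$u=(A,-sA,0)$ obeys $L_0u=su$, and vanishes by (\ref{diss}). The
problem is therefore solvable.

For $c=1$ and $\alpha>0$ we have $T=B\times n$. The Lax-Milgram lemma
solves (\ref{resA}) in the space of fields with $A,B\in L^2(\Omega)$
and $A_\parallel\in L^2(\partial\Omega)$. Suppose that $A,B\in H^j$
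for some $j\ge0$. Their curls and divergences are then in $H^j$. The
surface curl of $A_\parallel$ is $B_n$, and the surface divergence of
$B\times n$ is $n\cdot\curl B$. Both are in
$H^{j-1/2}(\partial\Omega)$. By the boundary condition, so is the
surface divergence of $A_\parallel$.

Ellipticity of the div-curl system on $\partial\Omega$ now gives
$A_\parallel\in H^{j+1/2}$, and hence $B\times n\in H^{j+1/2}$. A
field in $L^2$ with curl and divergence in $H^j$ and tangential trace
in $H^{j+1/2}$ belongs to $H^{j+1}$ \cite{ABDG}. By induction $A$ is
smooth. This proves well-posedness in all of the cases (\ref{cases}).

Finally we include boundary data in case (ii). Let $\rho$ be the
signed distance to $\partial\Omega$, with $\nabla\rho=n$. Extend $n$
and $g$ as constants along the normals, and let $\eta$ be a cutoff
equal to 1 near $\rho=0$. The field
\begin{equation}
\label{lift}
{\cal R}g\equiv-\curl\left[\tfrac12\rho^2\eta(\rho)\,n\times g\right]
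=\rho g+O(\rho^2)
\end{equation}
is divergence-free, vanishes on $\partial\Omega$, and has $S=g$,
$P=0$. So $w=({\cal R}g,0,0)$ obeys (\ref{bcC}) and (\ref{bcU}).

Take $f$ smooth and zero near $t=0$, and $u(0)$ in the domain of the
generator. Duhamel's formula for $u-w$ gives a classical solution. It
obeys (\ref{diss}), by approximation of $u-w$ in the graph norm. Such
data are dense, so (\ref{est}) gives existence and uniqueness for all
data. This completes the positive part of Theorem~1.

\section{Estimates without the constraint energy}
\label{sec:main}

The norm of $\cal H$ contains one more derivative of the constraints
than the main energy does. We can trade this for a weak norm of the
boundary variable $X$. For $|\kappa_3|<1$ define
\begin{equation}
\beta\equiv\frac{1+\kappa_3}{(1-\kappa_3)v},\qquad
\|u\|_*\equiv\|A\|_{H^1}+\|E\|_{L^2}+\|\Gamma\|_{L^2}
+\|X\|_{H^{-1/2}(\partial\Omega)} .
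\end{equation}

\medskip\noindent{\bf Theorem 2.} {\it Let
$|\kappa_2|,|\kappa_3|<1$. Assume that $0<c<1$, or that $c=0$ and
$\alpha=\beta$. Then (\ref{est}) holds with $\|\cdot\|_*$ in place of
$\|\cdot\|$, so the solution operator extends to the completion of
$\cal H$ in this norm. The estimate is false if the term in $X$ is
omitted.}\medskip

The second alternative includes $a=b=1$, $c=0$, $\kappa_2=\kappa_3$.
This is the one-parameter family of \cite{GMG}, at the parameter
values tested there.

For the proof, note that (\ref{bcC}) reads
$\partial_n\chi+\beta\partial_t\chi=0$. With $Y\equiv E_n+\beta\chi$
we have $X=(1-\kappa_3)v[Y+\beta(1-c)d_{qq}]$. The $H^{-1/2}$ norm of
$d_{qq}$ is bounded by $C\|A\|_{H^1}$. So we may replace $X$ by $Y$,
and $\Gamma$ by $\chi$, in $\|u\|_*$.

Let $m$ be the mean of $Y$ over $\partial\Omega$, and $\bar\chi$ the
mean of $\chi$ over $\Omega$. At each instant define $\phi$ and
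$\Phi$, with mean zero, by
\begin{equation}
\Delta\phi=C_E,\quad\partial_n\phi=m-\beta\chi;\qquad
\Delta\Phi=-v^{-2}\chi+{\rm const},\quad\partial_n\Phi=\beta\phi .
\end{equation}
The first problem is solvable by the choice of $m$. Its weak form is
$\int_\Omega\nabla\phi\cdot\nabla\zeta=\int_\Omega E\cdot\nabla\zeta
+\int_{\partial\Omega}(m-Y)\zeta$. Hence
$\|\phi\|_{H^1}\le C\|u\|_*$, and
$\|\Phi\|_{H^2}\le C(\|\chi\|_{L^2}+\|\phi\|_{H^1})$.

The field $u'\equiv(A-\nabla\Phi,\,E-\nabla\phi,\,0)$ obeys both
constraints, and $Y=E'_n+m$. Normal traces of divergence-free $L^2$
fields are bounded in $H^{-1/2}$. Therefore $\|u\|_*$ is equivalent to
$\|u'\|+\|\nabla\phi\|_{L^2}+\|\chi\|_{L^2}+|m|$.

By (\ref{bcC}), $\partial_tY=n\cdot\curl B$, so $\partial_tm=0$.
Differentiating the two Neumann problems gives
\begin{equation}
\partial_t\phi=\chi-\bar\chi,\qquad
\partial_t\Phi=-\phi+(m-\beta\bar\chi)h,
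\end{equation}
where $h$ is a fixed smooth function with $\Delta h$ constant and
$\partial_nh=1$. Thus $\partial_tu'=Lu'+G'$ with
$\|G'\|\le C\|u\|_*$.

For the field $\nabla\Phi$ we have
$S=P=\nabla_\parallel\partial_n\Phi-{\cal K}\nabla_\parallel\Phi$,
where $\cal K$ is the extrinsic curvature of $\partial\Omega$. So $u'$
obeys (\ref{bcT}) with data
\begin{equation}
\label{gprime}
g'=g+[\alpha-(1-c)\beta]\nabla_\parallel\phi
+(1-c){\cal K}\nabla_\parallel\Phi .
\end{equation}
The last term is bounded in $H^{1/2}(\partial\Omega)$ by $C\|u\|_*$.
The middle term vanishes under the second alternative. Under the first
we need only its $L^2$ norm.

To control that norm, integrate by parts to find
\begin{align}
\frac d{dt}\int_\Omega\left(v^2|\nabla\phi|^2+\chi^2\right)
&=2v^2\int_{\partial\Omega}\chi(m-\beta\chi),\\
\frac d{dt}\int_\Omega2\chi N\cdot\nabla\phi
&=\int_{\partial\Omega}\left[v^2(m-\beta\chi)^2+\chi^2
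-v^2|\nabla_\parallel\phi|^2\right]+O(\|u\|_*^2).
\end{align}
Let ${\cal E}_\phi$ be a large multiple of the first integral on the
left plus the second. It is equivalent to
$\|\nabla\phi\|_{L^2}^2+\|\chi\|_{L^2}^2$, and since $\beta>0$,
\begin{equation}
\frac{d{\cal E}_\phi}{dt}\le
-v^2\int_{\partial\Omega}|\nabla_\parallel\phi|^2+C\|u\|_*^2 .
\end{equation}
Apply (\ref{diss}) to $u'$ with the data (\ref{gprime}). For large
$\mu'$, the energy ${\cal E}(u')+\mu'{\cal E}_\phi+m^2$ is equivalent
to $\|u\|_*^2$ and obeys (\ref{diss}). This proves the estimate.

To see that $X$ is needed, take $f=0$ and initial data
$(0,0,\chi_j)$, where $\chi_j=1$ near $\partial\Omega$ and
$\chi_j\to0$ in $L^2$. Let $\sigma(t)$ be smooth, equal to 1 near
$t=0$ and to 0 near $t=1$. Then
$\zeta=\sigma+\beta\sigma'\rho\,\eta(\rho)$ obeys
$\partial_n\zeta=\beta\partial_t\zeta$ on $\partial\Omega$. Testing
$\partial_t^2\chi=v^2\Delta\chi$ against $\zeta$ gives
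\begin{equation}
\int_0^1\!\!\int_\Omega\chi\,(\partial_t^2-v^2\Delta)\zeta
=v^2\beta\,|\partial\Omega|
\end{equation}
for every $j$. The solutions therefore do not tend to zero in $L^2$,
although their initial main energy does.

\section{Laplace-Fourier analysis}
\label{sec:modes}

\subsection{Half-space modes}

From now on $\kappa_2\ne1$, and fields may be complex. In the half
space $x^1<0$ consider the solution $e^{st}(W,-sW,0)$ with
\begin{equation}
\label{mode}
W=\curl\left(e^{\lambda x^1+ix^2}\,{\bf e}_3\right)
=(i,-\lambda,0)\,e^{\lambda x^1+ix^2},\qquad
\lambda=\sqrt{s^2+1},
\end{equation}
where $\re s>0$ and $\re\lambda>0$. It obeys the constraints, and so
(\ref{bcC}). Its boundary data $g$ have amplitude $-D(s)$, where
\begin{equation}
D(s)\equiv\lambda^2-c+\alpha s\lambda .
\end{equation}
Up to notation, this is a factor of the determinant in \cite{RS}.

For $c\le1$, $D/s=s+(1-c)/s+\alpha\lambda$ has positive real part. The
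other polarisation gives the factor $\lambda+\alpha s\ne0$, and the
constraint energy excludes growing modes that violate the constraints.
So the test used in \cite{GMG} is passed for all $c\le1$. What matters
instead is the size of $D$ near the imaginary axis.

\subsection{Necessary conditions on a general domain}

We claim that, uniformly for $s$ in bounded subsets of $\re s>0$,
\begin{align}
(\re s)^2&\le C|D(s)|^2\re\lambda
&&\hbox{if the problem is well-posed,} \label{nec1}\\
\re s&\le C|D(s)|^2\re\lambda
&&\hbox{if (\ref{est}) holds with $L^2$ boundary data.} \label{nec2}
\end{align}

Insert $u(t)=e^{st}u_0$ in (\ref{est}), at the time when
$e^{t\re s}=4K$. For large $\re s$ we have $e^{\gamma t}\le2$, and
therefore
\begin{equation}
\label{res}
\re s\,\|u_0\|\le4K\left[\|(s-L)u_0\|
+(\re s)^{1/2}\|f_0\|_\partial\right].
\end{equation}

Put the origin at a boundary point where $n={\bf e}_1$. As
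$\delta\to0$, the boundary of $\Omega/\delta$ and its distance
function converge smoothly on compact sets to those of the half space.
Fix $s$ with $\re s>0$, and a field $W=\curl\Psi$ with
$\Psi\in C_c^\infty(\mathbb R^3)$. Let $g_\delta$ be the value of
$T+\alpha sW_\parallel$ for $W$ on $\partial(\Omega/\delta)$. Set
$W_\delta=W-{\cal R}g_\delta$, using (\ref{lift}) in $\Omega/\delta$
with a fixed cutoff. Then
\begin{equation}
u_0(x)=\left(W_\delta(x/\delta),\ -(s/\delta)W_\delta(x/\delta),\ 0\right)
\end{equation}
obeys both constraints and both boundary conditions exactly, with
$f_0=0$.

Apply (\ref{res}) with $s/\delta$ in place of $s$. The only non-zero
component of $(s/\delta-L)u_0$ is the second, which is
divergence-free. The powers of $\delta$ cancel, leaving
\begin{equation}
\re s\,\|\nabla W_\delta\|_{L^2}
\le4K\|s^2W_\delta+\curl\curl W_\delta\|_{L^2}.
\end{equation}
Let $\delta\to0$ and use
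$\|{\cal R}g_0\|_{H^2}\le C\|g_0\|_{H^3(\mathbb R^2)}$. In the half
space we obtain
\begin{equation}
\label{half}
\re s\,\|\nabla W\|_{L^2}\le
C\left(\|s^2W+\curl\curl W\|_{L^2}+\|g_0\|_{H^3}\right),
\end{equation}
with $C$ uniform for bounded $s$. If (\ref{est}) holds with $L^2$
data, we omit the correction ${\cal R}g_\delta$. The same scaling then
gives (\ref{half}) with $\|g_0\|_{H^3}$ replaced by
$(\re s)^{1/2}\|g_0\|_{L^2}$.

Now take $\Psi=\zeta(x/R)\,e^{\lambda x^1+ix^2}{\bf e}_3$, where
$\zeta\in C_c^\infty$ is normalised in $L^2$ on the plane $x^1=0$.
Divide (\ref{half}) by $R$ and let $R\to\infty$. The first term on the
right tends to zero, and the second to at most $C|D|$. The limit on
the left is at least $\re s\,(2\re\lambda)^{-1/2}$. This proves
(\ref{nec1}), and (\ref{nec2}) follows in the same way.

We can now go through the excluded cases, letting $\varepsilon\to0^+$.

1. If $c>1$, then $D(0)<0$ and $D(s)\to\infty$ for real $s\to\infty$.
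So $D$ has a positive zero, and (\ref{nec1}) fails.

2. If $c=1$, take $s=\varepsilon$. Then $\lambda\to1$ and
$D=\varepsilon^2+\alpha\varepsilon\lambda$. So (\ref{nec2}) fails, and
(\ref{nec1}) fails if $\alpha=0$.

3. If $c=0$, take $s=i+\varepsilon$. Then
$\lambda=O(\varepsilon^{1/2})$ and $D=\lambda(\lambda+\alpha s)$.
Again (\ref{nec2}) fails, and (\ref{nec1}) fails if $\alpha=0$.

4. If $c<0$, note that for $z>1$,
\begin{equation}
D(iz+0)=-M(z),\qquad M(z)\equiv z^2-1+c+\alpha z\sqrt{z^2-1}.
\end{equation}
The function $M$ increases from $c$ to $\infty$, so it has a simple
zero $z_0>1$. At $s=iz_0+\varepsilon$, both $D$ and $\re\lambda$ are
$O(\varepsilon)$, and (\ref{nec1}) fails.

This completes the proof of Theorem~1.

\subsection{Growing modes in a ball}

The zero $z_0$ describes a plane wave whose angle of incidence has
cosine $\theta=\sqrt{z_0^2-1}/z_0$. Equivalently, $\theta$ is the
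positive root of
\begin{equation}
(1-c)\theta^2+\alpha\theta+c=0 .
\end{equation}
For the Sommerfeld condition, $\theta=|c|/(1+|c|)$. If $\alpha>0$, the
reflection coefficient is infinite at this angle. This is the
signature of the weakly stable class of \cite{BRSZ}, for which the
loss of derivatives can accumulate under repeated reflection
\cite{Benoit}. In a ball, a ray keeps its angle of incidence for ever.
We now show that the resulting failure does not depend on the choice
of norm.

\medskip\noindent{\bf Theorem 3.} {\it Let $\Omega$ be the unit ball,
$ab>0$, $c<0$, $|\kappa_2|<1$ and $|\kappa_3|\le1$. For every large
integer $l$ there is a smooth solution $e^{s_lt}u_l\ne0$, which obeys
the constraints and the homogeneous boundary conditions, with}
\begin{equation}
\label{growth}
\re s_l=\frac{\ln l-\ln\ln l}{2\theta}+O(1).
\end{equation}

For the proof, let $s=-ik$, $\Lambda=l(l+1)$ and $\psi(r)=rj_l(kr)$.
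Let $Y_l$ be a spherical harmonic of degree $l$, and $\hat\nabla$ the
gradient on the unit sphere. The field
\begin{equation}
A=\Lambda^{-1}\curl\curl\left[x\,j_l(kr)Y_l\right]
=\frac{\psi}{r^2}Y_l\,\frac xr+\frac{\psi'}{\Lambda r}\hat\nabla Y_l
\end{equation}
is smooth and divergence-free, with $\Delta A=s^2A$. So
$e^{st}(A,-sA,0)$ solves (\ref{L}) and obeys the constraints. At
$r=1$,
\begin{equation}
S=\Lambda^{-1}(\psi''-\psi')\hat\nabla Y_l,\qquad
P=(\psi-\Lambda^{-1}\psi')\hat\nabla Y_l,\qquad
\psi''=(\Lambda+s^2)\psi .
\end{equation}
The boundary condition (\ref{bcT}) with $g=0$ becomes
\begin{equation}
\label{disp}
\left[s^2+(1-c)\Lambda\right]\psi+(\alpha s-1+c)\psi'=0 .
\end{equation}

Put $\nu=l+\frac12$ and $k=\nu z$. Uniformly for $z$ in a small
complex disc about $z_0$, Debye's expansions
\cite[Secs.~10.19, 10.20]{DLMF} give
\begin{align}
J_\nu(\nu z)&=\left(\tfrac2{\pi\nu}\right)^{1/2}(z^2-1)^{-1/4}
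\left[\cos\Theta+O(\nu^{-1}e^{|{\rm Im}\,\Theta|})\right],\\
J'_\nu(\nu z)&=-\left(\tfrac2{\pi\nu}\right)^{1/2}z^{-1}(z^2-1)^{1/4}
\left[\sin\Theta+O(\nu^{-1}e^{|{\rm Im}\,\Theta|})\right],
\end{align}
where $\Theta=\nu[\sqrt{z^2-1}-\arccos(1/z)]-\pi/4$. Write
$w=e^{2i\Theta}$. For $|w|\le1/2$ and large $\nu$, $\psi$ does not
vanish at $r=1$, and
\begin{equation}
\frac{\psi'}\psi=\frac12+k\frac{J'_\nu(k)}{J_\nu(k)}
=-i\nu\sqrt{z^2-1}\,\frac{1-w}{1+w}+O(1).
\end{equation}
After division by $-\nu^2\psi$, (\ref{disp}) reads
\begin{equation}
\label{disp2}
M(z)-2\alpha z\sqrt{z^2-1}\,\frac{w}{1+w}+O(\nu^{-1})=0 .
\end{equation}

Substitute $z=z_0+i\xi/(2\theta\nu)$, with $\xi=O(\ln\nu)$. As
$d\Theta/dz=\nu\theta$ at $z_0$, we have
$w=e^{2i\Theta(z_0)}e^{-\xi}[1+o(1)]$. Wherever $w=o(1)$, multiplying
(\ref{disp2}) by $2\theta\nu/[iM'(z_0)]$ gives
\begin{equation}
\xi\,[1+o(1)]-b_\nu e^{-\xi}[1+o(1)]+O(1)=0,\qquad
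|b_\nu|=\frac{4\alpha\theta z_0\sqrt{z_0^2-1}}{M'(z_0)}\,\nu .
\end{equation}
Let $\xi_\nu=\log b_\nu-\ln\ln\nu$, with the principal logarithm. On
the disc $|\xi-\xi_\nu|\le1$ we have $w=O(\nu^{-1}\ln\nu)$. The
left-hand side is holomorphic there, and after division by $\ln\nu$ it
equals $1-e^{\xi_\nu-\xi}+o(1)$ uniformly. By Rouch\'e's theorem it has
a zero in the disc. Since $\re s=\re\xi/(2\theta)$, this proves
(\ref{growth}).

Because these growth rates are unbounded, no estimate
$\|u(t)\|\le Ke^{\gamma t}\|u(0)\|$ can hold in any norm. Nor does a
fixed loss of derivatives help. The boundary problem of
Sec.~\ref{sec:existence} is elliptic for $c<0$ too, and its estimates
give $\|u_l\|_{H^j}\le C_jl^{j+1}\|A_l\|_{L^2}$. Hence the $H^j$ norm
of the initial data does not bound $\|A(t)\|_{L^2}$ once
$t>2\theta(j+1)$.

\section{Conclusions}

We have determined, on every smooth bounded domain, which of the
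boundary conditions of \cite{GMG} are well-posed in the main plus
constraint energy. Between the Dirichlet and Neumann cases the
conjecture is true for $0\le c<1$, and the result extends to the
gauge-invariant condition $c=1$ without an elliptic gauge. The
conjecture is false for $-1<c<0$. The test case $c=0$ lies exactly on
the dividing line. Two points may be useful for other systems.

1. An energy that depends on the boundary normal can remove from the
flux the modes whose boundary conditions come from the constraints.
The boundary system then need not decouple from the bulk.

2. Symmetric hyperbolicity of the main and constraint systems,
together with the absence of growing half-space modes, does not imply
well-posedness. The transversal derivatives in the characteristic
variables must also be chosen correctly. For the Maxwell equations the
choices $0<c<1$ give the strongest estimates.

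We have not treated domains with edges, or the case $\kappa_2=-1$,
$c\le0$ in norms stronger than that of $\cal H$. We make no claim
about the Einstein equations, for which \cite{GMGE} makes a similar
conjecture on similar evidence.

\appendix

\section{First-order reductions}

The solutions of Theorem~3 obey all constraints. With
$d_{ij}=\partial_iA_j$ they therefore also solve the first-order
reduction of \cite{GMG}, with the same value of $c$.

They also solve the system of Lindblom et al.\ \cite{Lindblom}, whose
transversal characteristic fields are $E_\parallel\pm T$ with
$c=1-\gamma_1/2$. For $\kappa_2=0$ they obey the constraint-preserving
and freezing conditions imposed there. In a ball, that problem
therefore has unbounded growth rates for every $\gamma_1>2$, given by
(\ref{growth}) with $\theta=1-2/\gamma_1$. This includes the part
$2<\gamma_1<4$, $\gamma_2>1/3$ of its symmetric hyperbolic range.

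\end{document}
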